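\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[UKenglish]{babel}
\usepackage{enumitem}
\setlist{itemsep=0pt,topsep=0.5em}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EP}{\exists^{+}\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\rl}{\rightleftarrows}

\begin{document}
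\title[Homomorphism preservation and pebble games]{Homomorphism preservation and pebble games:\\ the cost in variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homomorphism preservation theorem says that negations and universal quantifiers can be removed from any sentence that is preserved under homomorphisms. In first-order logic this costs neither quantifier rank nor variables, even over finite structures. We consider the same question for $k$-variable infinitary logic, the logic of pebble games and of the pebbling comonad.

We show that the theorem fails for every $k\geq 3$, over finite and over arbitrary structures, and that the loss can be quadratic. There is a $k$-variable sentence, preserved under homomorphisms, whose existential positive equivalents need exactly $\lceil k^2/4\rceil+1$ variables. In the other direction, we prove that over arbitrary structures a preserved $k$-variable sentence with $d\geq2$ alternating blocks of quantifiers has an existential positive equivalent with $(d-1)k$ variables. For $d=3$ this is optimal up to an additive constant.
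\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
A first-order sentence is preserved under homomorphisms precisely when it is equivalent to an existential positive sentence. Rossman proved that this classical theorem remains true over finite structures, and that over arbitrary structures the quantifier rank need not grow \cite{Ros08}. He later showed that, over finite structures, one can keep both the quantifier rank and the number of variables \cite{Ros25}.

Game comonads give a uniform language for such \emph{equi-resource} theorems. The first of them, the pebbling comonad \cite{ADW17}, describes the $k$-variable infinitary logic $\LL^k$ and its existential positive fragment $\EP^k$. The first logic contains $k$-variable fixed-point logic over finite structures, and the second underlies Datalog and local consistency methods \cite{KV95}. Abramsky and Reggio derived equi-resource homomorphism preservation theorems for bounded quantifier rank, modal logic and guarded logic from axioms on arboreal categories \cite{AR24}. Finite-variable logic lies outside the scope of their method; see also \cite{Pai20}. Abramsky, Laure and Reggio \cite{ALR25} then characterised the existential and the positive fragments of $\LL^k$ in comonadic terms, and obtained a preservation theorem for modal logic.

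Preservation theorems for $\LL^k$ itself have been studied since the work of Rosen and Weinstein \cite{RW95}. Feder and Vardi proved the homomorphism preservation theorem for its existential fragment \cite{FV03}. Dawar and Kreutzer found a homomorphism-closed query in least fixed-point logic that is not in Datalog \cite{DK08}. This does not decide the infinitary question, because $\EP^k$ expresses more than Datalog. To our knowledge, it has remained open whether every sentence of $\LL^k$ that is preserved under homomorphisms has an equivalent in $\EP^k$.

\subsection{Homomorphism preservation with $k$ variables}
We answer this question in the negative.

\begin{theorem*}
For every $k\geq 3$ there is a sentence of $\LL^k$, in a binary vocabulary, that is preserved under homomorphisms between arbitrary structures but is not equivalent, even over finite structures, to any existential positive sentence with $\lceil k^2/4\rceil$ variables.
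\end{theorem*}

Over finite structures the preservation theorem is easily seen to hold for $k\leq 2$, so its status there is now determined for every $k$. It also holds for sentences with two blocks of quantifiers of the shape $\exists\forall$, while we show that it fails for $\exists\forall\exists$.

The proof constructs a $k$-variable sentence that detects cliques of size about $k^2/4$ in graphs without short induced cycles. In such a graph, two non-adjacent vertices have at most one common neighbour of each colour of a proper colouring. Two variables can therefore stand in for $k-2$ vertices, and the remaining variables are free to repeat the trick. The difficulty is that non-adjacency is not preserved under homomorphisms. We get around this by \emph{adding} an edge whenever its absence would prove that a large clique exists. Once the graph is closed under this rule, a large clique forces a whole neighbourhood to be complete, and a universal quantifier can detect that.

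We also prove an upper bound. Over arbitrary structures, a preserved sentence of $\LL^k$ with $d\geq 2$ blocks of quantifiers has an existential positive equivalent with $(d-1)k$ variables. We do not settle whether \emph{every} preserved sentence of $\LL^k$ has an existential positive equivalent with some finite number of variables; see Remark~\ref{r:open}.

\subsection{Outline of the paper}
Section~\ref{s:prel} fixes notation and states the results that we use. In Section~\ref{s:tests} we introduce clique tests and construct them by induction on the number of variables. Section~\ref{s:failure} deduces the failure of homomorphism preservation, with its consequences for existential and positive fragments and for the pebbling comonad. Section~\ref{s:upper} proves the upper bound. Three routine arguments are deferred to the appendix.

\section{Preliminaries}\label{s:prel}

\subsection{Structures}
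Vocabularies are finite and relational, with symbols of positive arity. Structures are non-empty, except that the coloured graphs of Section~\ref{s:tests} may be empty. We write $A\to B$ if there is a homomorphism from $A$ to $B$, and $A\times B$ for the direct product. A sentence $\phi$ is \emph{preserved under homomorphisms} if $A\models\phi$ and $A\to B$ imply $B\models\phi$. Unless stated otherwise, $A$ and $B$ range over all structures.

\subsection{Logic fragments}
The logic $\LL^k$ consists of the formulas in the variables $x_1,\dots,x_k$ built from atoms, including equalities, by negation, quantification and set-sized conjunctions and disjunctions. A formula is \emph{positive} if it has no negations. The fragment $\EP^k$ consists of the positive formulas without universal quantifiers.

Let $\Sigma^k_0=\Pi^k_0$ be the quantifier-free formulas of $\LL^k$. Let $\Sigma^k_{d+1}$ be the closure of $\Pi^k_d$ under $\bigwedge,\bigvee,\exists$, and let $\Pi^k_{d+1}$ be the closure of $\Sigma^k_d$ under $\bigwedge,\bigvee,\forall$. Thus $\Sigma^k_1$ is the \emph{existential} fragment of $\LL^k$. Up to equivalence, $\Pi^k_d$ consists of the negations of formulas in $\Sigma^k_d$.

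A \emph{$k$-assignment} in $A$ is a partial function $\bar a$ from $\{x_1,\dots,x_k\}$ to $A$. We write $a_i$ for its value at $x_i$.

\subsection{Pebble games}
In each round of a $k$-pebble game on $A$ and $B$, Spoiler places or moves one of $k$ pebbles in one structure, and Duplicator moves the matching pebble in the other. We use three versions.
\begin{itemize}
\item In the \emph{full} game, Spoiler plays in either structure and Duplicator must maintain a partial isomorphism.
\item In the \emph{positive} game, Spoiler plays in either structure and Duplicator must maintain a partial homomorphism from $A$ to $B$.
\item In the \emph{existential positive} game, Spoiler plays only in $A$ and Duplicator must maintain a partial homomorphism from $A$ to $B$.
\end{itemize}
We write $A\to_k B$ if Duplicator wins the last of these.

\begin{fact}[\cite{Bar77,Imm82,ALR25,KV95}]\label{f:games}
Duplicator wins the full, positive or existential positive $k$-pebble game if, and only if, $B$ satisfies every sentence true in $A$ that belongs to $\LL^k$, to its positive fragment or to $\EP^k$, respectively.
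\end{fact}

It follows that a class of finite structures is definable in $\EP^k$ exactly when it is closed under $\to_k$. For the pebbling comonad $\mathbb P_k$, we have $A\to_kB$ exactly when there is a homomorphism $\mathbb P_kA\to B$ \cite{ADW17}.

\subsection{Hypergraph covers}
A graph is \emph{$N$-chordal} if it has no induced cycle of length between $4$ and $N$. The \emph{Gaifman graph} of a hypergraph joins two distinct vertices when they lie in a common hyperedge. A hypergraph is \emph{conformal} if every clique of its Gaifman graph lies in a hyperedge.

A \emph{cover} of a hypergraph $H$ is a hypergraph $\hat H$ with a map $\pi$ from its vertices to those of $H$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\pi$ maps each hyperedge of $\hat H$ bijectively onto a hyperedge of $H$, and every hyperedge of $H$ arises in this way;
\item for all hyperedges $\hat s$ of $\hat H$ and $s'$ of $H$, there is a hyperedge $\hat s'$ of $\hat H$ with $\pi(\hat s')=s'$ and $\pi(\hat s\cap\hat s')=\pi(\hat s)\cap s'$.
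\end{enumerate}

\begin{theorem}[Otto \cite{Ott12}]\label{t:otto}
For every $N$, every finite hypergraph has a finite conformal cover whose Gaifman graph is $N$-chordal.
\end{theorem}

\section{Clique tests}\label{s:tests}

Let $I$ be a finite set of \emph{colours}. An \emph{$I$-graph} is a simple graph, possibly infinite, whose vertices are coloured by $I$ so that adjacent vertices have different colours. We regard it as a structure with a binary relation $E$ and unary relations $P_i$ for $i\in I$, and we write $u\sim v$ for adjacency. An \emph{$I$-clique} is a clique with one vertex of each colour. We denote by $K_I$ the $I$-graph that consists of a single $I$-clique. In this section, definability means definability within the class of $I$-graphs.

\begin{definition}\label{d:test}
A \emph{$k$-variable clique test} on the colours $I$ is a class $\C$ of $I$-graphs such that:
\begin{enumerate}[label=(T\arabic*)]
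\item\label{T1} $\C$ is closed under homomorphisms, and each member of $\C$ has a finite subgraph in $\C$;
\item\label{T2} $K_I\in\C$;
\item\label{T3} every $8$-chordal member of $\C$ contains an $I$-clique;
\item\label{T4} $\C$ is definable in $\LL^k$;
\item\label{T5} $\C$ is definable in $\EP^{|I|}$.
\end{enumerate}
\end{definition}

For example, the $I$-graphs that contain an $I$-clique form an $|I|$-variable clique test. We call it the \emph{trivial} test. The main result of this section is that far fewer variables suffice.

\begin{theorem}\label{t:tests}
The following statements hold:
\begin{enumerate}[label=(\arabic*)]
\item For every $k\geq2$ there is a $k$-variable clique test on $\lceil k^2/4\rceil+1$ colours.
\item For every $k\geq3$ there is a $k$-variable clique test on $\max(4,2k-3)$ colours that is definable in $\Sigma^k_3$.
\end{enumerate}
\end{theorem}

We first explain how to obtain a clique test from a rule for adding edges. We then give one rule for three variables, and another that passes from $k-2$ variables to $k$.

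\subsection{Closure under a rule}

\begin{definition}
A \emph{rule} $\rho$ assigns to every $I$-graph $G$ a set $\rho(G)$ of unordered pairs of vertices of different colours, so that:
\begin{enumerate}[label=(\roman*)]
\item every homomorphism $G\to H$ maps $\rho(G)$ into $\rho(H)$;
\item every pair in $\rho(G)$ belongs to $\rho(F)$ for some finite subgraph $F$ of $G$.
\end{enumerate}
The graph $G$ is \emph{$\rho$-closed} if every pair in $\rho(G)$ is an edge of $G$.
\end{definition}

Put $G^0\coloneqq G$, and let $G^{m+1}$ be $G^m$ with the pairs in $\rho(G^m)$ added as edges. Let $G^\rho$ be the union of the $G^m$. Every finite subgraph of $G^\rho$ lies in some $G^m$, so $G^\rho$ is $\rho$-closed. Define
\[
\C_\rho\coloneqq\{G\mid G^\rho\text{ contains an $I$-clique}\}.
\]

\begin{lemma}\label{l:closure}
Let $|I|\geq 2$ and $k\geq2$, and let $\rho$ be a rule that is definable both in $\LL^k$ and in $\EP^{|I|}$. Assume that:
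\begin{enumerate}[label=(\alph*)]
\item\label{i:sound} if $G$ is $8$-chordal and not $\rho$-closed, then $G$ contains an $I$-clique;
\item\label{i:detect} there is a sentence $\theta\in\Sigma^k_2$ that holds in a $\rho$-closed graph if, and only if, the graph contains an $I$-clique.
\end{enumerate}
Then $\C_\rho$ is a $k$-variable clique test. If $\rho$ is definable in $\EP^k$, then $\C_\rho$ is definable in $\Sigma^k_3$.
\end{lemma}

\begin{proof}
By induction on $m$, every homomorphism $G\to H$ is also a homomorphism $G^m\to H^m$, and every edge of $G^m$ is an edge of $F^m$ for some finite subgraph $F$ of $G$. This gives \ref{T1}, and \ref{T2} is clear.

For \ref{T3}, let $G\in\C_\rho$ be $8$-chordal. If $G$ is $\rho$-closed, then $G=G^\rho$ contains an $I$-clique. Otherwise \ref{i:sound} applies.

Substituting a formula $\epsilon(x_1,x_2)$ for $E$ needs no additional variables. An atom $E(x_i,x_j)$ with $i\neq j$ is replaced by a copy of $\epsilon$ in which the variables have been permuted, and $E(x_i,x_i)$ is replaced by falsity. Let $r(x_1,x_2)\in\LL^k$ define $\rho$. Put $\epsilon_0\coloneqq E(x_1,x_2)$, and obtain $\epsilon_{m+1}$ by substituting $\epsilon_m$ for $E$ in $E(x_1,x_2)\vee r(x_1,x_2)$. Then $\epsilon\coloneqq\bigvee_m\epsilon_m$ belongs to $\LL^k$ and defines the edges of $G^\rho$ in $G$. By \ref{i:detect}, substituting $\epsilon$ for $E$ in $\theta$ gives a sentence of $\LL^k$ that defines $\C_\rho$. This proves \ref{T4}.

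For \ref{T5}, start instead from a definition of $\rho$ in $\EP^{|I|}$, and substitute the resulting $\epsilon$ in the sentence asserting that there is an $I$-clique.

Finally, suppose $r\in\EP^k$, so that $\epsilon\in\EP^k$. Up to equivalence, substituting $\epsilon$ turns quantifier-free formulas, and hence $\Pi^k_1$ formulas, into $\Pi^k_2$ formulas. It therefore turns $\theta$ into a $\Sigma^k_3$ sentence.
\end{proof}

\subsection{Three variables}

\begin{proposition}\label{p:three}
There is a $3$-variable clique test on four colours that is definable in $\Sigma^3_3$.
\end{proposition}

\begin{proof}
Let $I=\{1,2,3,4\}$. The \emph{type} of a walk is the sequence of colours of its interior vertices. Consider a vertex $z$ of colour $3$, a vertex $x$ and a type $w$ such that
\[
\text{$x$ has colour $4$ and $w=(1,4)$,}\qquad\text{or}\qquad\text{$x$ has colour $1$ and $w=(4)$.}
\]
Put $\{x,z\}$ in $\rho(G)$ if $x$ has a neighbour $x'$ of colour $3$ such that, from each of $x$ and $x'$, there are walks to $z$ of type $(2)$ and of type $w$. The existence of a walk of a given type between two vertices is expressible in $\EP^3$. Hence $\rho$ is a rule definable in $\EP^3$. We check the two conditions of Lemma~\ref{l:closure}.

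\ref{i:sound} Let $G$ be $8$-chordal, and let $x,x',z,w$ be as above with $x\not\sim z$. Then $x'\neq z$, because $x'\sim x$. Also $x'\not\sim z$, because they have the same colour.

Let $b$ and $b'$ be the interior vertices of the walks of type $(2)$ from $x$ and from $x'$. If $b\neq b'$, then $x,x',b',z,b$ is a cycle of length five, whose only possible chords are $xb'$ and $x'b$. So in every case some vertex of colour $2$ is adjacent to all of $x,x',z$. We call it $b$.

Let $U$ consist of $z$ and the interior vertices of the two walks of type $w$. This set is connected and has at most five elements. It contains neither $b$ nor $x'$. It does not contain $x$ either: if $w=(4)$ then $U$ has no vertex of colour $1$, and if $w=(1,4)$ then every vertex of colour $4$ in $U$ is adjacent to $z$. Each vertex of the triangle $x,x',b$ has a neighbour in $U$. So the subgraph induced on $U\cup\{x,x',b\}$ has a $K_4$ minor, and hence treewidth at least $3$. It has at most eight vertices, so it is chordal. The treewidth of a chordal graph is one less than its clique number \cite[Chapter~12]{Die17}. Thus $G$ has a clique with four vertices, and this is an $I$-clique.

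\ref{i:detect} Let $a,b,c,d$ range over vertices of colours $1,2,3,4$, respectively. Let $\theta$ say that there are $a\sim b$ such that
\begin{gather}
\exists d\,\bigl(d\sim a\wedge d\sim b\wedge\exists c\,(c\sim b\wedge c\sim d)\bigr),\label{e:exists}\\
\forall c\,\bigl(\bigl(c\sim b\wedge\exists d\,(d\sim a\wedge d\sim c)\bigr)\rightarrow c\sim a\bigr).\label{e:forall}
\end{gather}
In \eqref{e:exists} the variable used for $a$ can be reused for $c$, and in \eqref{e:forall} the variable used for $b$ can be reused for $d$. So $\theta$ is equivalent to a sentence of $\Sigma^3_2$. If $\theta$ holds, applying \eqref{e:forall} to the witnesses of \eqref{e:exists} gives an $I$-clique.

Conversely, let $a,b,c_0,d_0$ be an $I$-clique in a $\rho$-closed graph. Then \eqref{e:exists} holds. To check \eqref{e:forall}, suppose $c\sim b$ and $a\sim d\sim c$. From each of $d_0$ and $c_0$ there is a walk to $c$ through $b$, and another through $a,d$. The rule with $x=d_0$ and $x'=c_0$ gives $d_0\sim c$. Now from each of $a$ and $c_0$ there is a walk to $c$ through $b$, and another through $d_0$. The rule with $x=a$ and $x'=c_0$ gives $a\sim c$.
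\end{proof}

\subsection{Two more variables}

\begin{proposition}\label{p:step}
Let $k\geq4$ and $m\geq2$. If there is a $(k-2)$-variable clique test on $m$ colours, then there is a $k$-variable clique test on $m+k-1$ colours. If the former is definable in $\EP^{k-2}$, then the latter can be chosen definable in $\Sigma^k_3$.
\end{proposition}

\begin{proof}
Let $I$ be the disjoint union of sets $S$ and $J$ with $|S|=k-2$ and $|J|=m+1$. For each $a\in J$, fix a copy $\C_a$ of the given test on the colours $J\setminus\{a\}$.

Let $G$ be an $I$-graph, and let $z,z'$ be vertices whose colours $a,b$ are distinct elements of $J$. Define $G[z,z']$ to be the subgraph induced on the vertices $x$ such that:
\begin{itemize}
\item the colour of $x$ is in $J\setminus\{a\}$, and $x\sim z$;
\item for every $s\in S$, some vertex of colour $s$ is adjacent to all of $x,z,z'$.
\end{itemize}
Let $\rho(G)$ consist of the pairs $\{z,z'\}$ for which $G[z,z']\in\C_a$, where $a$ is the colour of $z$.

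A homomorphism $h\colon G\to H$ restricts to a homomorphism $G[z,z']\to H[h(z),h(z')]$. Every finite subgraph of $G[z,z']$ is a subgraph of $F[z,z']$ for some finite subgraph $F$ of $G$. By \ref{T1} for $\C_a$, it follows that $\rho$ is a rule.

To define $\rho$, take a sentence defining $\C_a$ in the variables $x_1,\dots,x_{k-2}$, use $x_{k-1}$ and $x_k$ for $z$ and $z'$, and relativise all quantifiers to $G[z,z']$. The relativising formula is existential positive. It needs one bound variable besides $x,z,z'$, and one of $x_1,\dots,x_{k-2}$ is available because $k-2\geq2$. Hence $\rho$ is definable in $\LL^k$, and in $\EP^k$ if $\C_a$ is definable in $\EP^{k-2}$. The same argument, applied to \ref{T5}, defines $\rho$ in $\EP^{m+2}\subseteq\EP^{|I|}$. It remains to check the two conditions of Lemma~\ref{l:closure}.

\ref{i:sound} Let $G$ be $8$-chordal, and suppose that $G[z,z']\in\C_a$ and $z\not\sim z'$. The induced subgraph $G[z,z']$ is $8$-chordal, so by \ref{T3} it contains a $(J\setminus\{a\})$-clique $Q$. In particular it is non-empty, so $z$ and $z'$ have a common neighbour $t_s$ of each colour $s\in S$.

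Any two distinct common neighbours of $z$ and $z'$ are adjacent, since otherwise the four vertices would induce a cycle. Therefore the $t_s$ are pairwise adjacent, and $t_s$ is the \emph{only} common neighbour of colour $s$. By the definition of $G[z,z']$, every vertex of $Q$ is then adjacent to $z$ and to every $t_s$. So $Q\cup\{z\}\cup\{t_s\mid s\in S\}$ is an $I$-clique.

\ref{i:detect} For an $S$-clique $Y$, let $N(Y)$ be the set of vertices with colours in $J$ that are adjacent to all of $Y$. Let $\theta$ say that there is an $S$-clique $Y$ such that:
\begin{itemize}
\item $N(Y)$ contains a vertex of every colour in $J$;
\item any two vertices of $N(Y)$ with different colours are adjacent.
\end{itemize}
This is a $\Sigma^k_2$ sentence, with $k-2$ variables for $Y$ and two for the vertices of $N(Y)$. It clearly implies that there is an $I$-clique.

Conversely, let $G$ be $\rho$-closed with an $I$-clique $Q$, and let $Y$ be the part of $Q$ with colours in $S$. The first condition holds. For the second, let $z'\in N(Y)$ have colour $b$, and let $z\in Q$ have a colour $a\in J\setminus\{b\}$. The vertices of $Q$ with colours in $J\setminus\{a\}$ all belong to $G[z,z']$, as witnessed by the vertices of $Y$. By \ref{T1} and \ref{T2} we get $G[z,z']\in\C_a$, and so $z\sim z'$.

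Thus replacing the vertex of colour $b$ in $Q$ by $z'$ gives another $I$-clique $Q'$ containing $Y$. Apply the same argument to $Q'$ and to any $z''\in N(Y)$ whose colour is not $b$. It shows that $z'\sim z''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tests}]
(1) For $k=2$ take the trivial test on two colours, and for $k=3$ use Proposition~\ref{p:three}. For $k\geq4$, apply Proposition~\ref{p:step} inductively, noting that
\[
\lceil k^2/4\rceil=\lceil (k-2)^2/4\rceil+k-1.
\]

(2) For $k=3$ use Proposition~\ref{p:three}. For $k\geq4$, apply Proposition~\ref{p:step} to the trivial test on $k-2$ colours.
\end{proof}

\section{Failure of homomorphism preservation}\label{s:failure}

We can now prove our first main result.

\begin{theorem}\label{t:main}
For every $k\geq3$ there are sentences $\phi_k\in\LL^k$ and $\psi_k\in\Sigma^k_3$, in binary vocabularies, that are preserved under homomorphisms and satisfy the following:
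\begin{enumerate}[label=(\arabic*)]
\item the least $n$ such that $\phi_k$ is equivalent to a sentence of $\EP^n$ is $\lceil k^2/4\rceil+1$;
\item the least $n$ such that $\psi_k$ is equivalent to a sentence of $\EP^n$ is $\max(4,2k-3)$.
\end{enumerate}
Both statements hold for equivalence over all structures, and for equivalence over finite structures. In each case $n>k$.
\end{theorem}

The proof has two steps. We find a finite graph that fails every clique test but wins the existential positive game against the clique. We then pass from coloured graphs to arbitrary structures.

\subsection{A finite graph without a clique}

\begin{lemma}\label{l:target}
Let $|I|=n\geq3$. There is a finite $8$-chordal $I$-graph $B$ with no $I$-clique such that $K_I\to_{n-1}B$.
\end{lemma}

\begin{proof}
Let $H$ be the hypergraph on $I$ whose hyperedges are the subsets of size $n-1$. Take a cover $\pi\colon\hat H\to H$ as in Theorem~\ref{t:otto}, with $N=8$. Let $B$ be the Gaifman graph of $\hat H$, coloured by $\pi$. This is an $I$-graph because $\pi$ is injective on hyperedges. It has no $I$-clique because $\hat H$ is conformal and its hyperedges have size $n-1$.

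Identify the vertices of $K_I$ with their colours. Duplicator maintains a hyperedge $\hat s$ such that $\pi(\hat s)$ contains all pebbled colours, and she matches each of them with the vertex of $\hat s$ of that colour. After Spoiler moves a pebble, the pebbled colours lie in some hyperedge $s'$ of $H$. Duplicator passes to a hyperedge $\hat s'$ with $\pi(\hat s')=s'$ and $\pi(\hat s\cap\hat s')=\pi(\hat s)\cap s'$. Since $\pi$ is injective on $\hat s$, the vertices carrying her other pebbles belong to $\hat s'$. So the invariant is restored, and every position is a partial homomorphism.
\end{proof}

\subsection{From graphs to structures}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\C$ be one of the clique tests given by Theorem~\ref{t:tests}, on the colours $I=\{1,\dots,n\}$. Let $\sigma$ have a binary symbol $E_{ij}$ for all $i<j$ in $I$.

A $\sigma$-structure $M$ determines an $I$-graph $\mathsf G(M)$ on $M\times I$. The vertex $(u,i)$ has colour $i$, and for $i<j$ it is adjacent to $(v,j)$ when $E_{ij}(u,v)$ holds. Homomorphisms of structures induce homomorphisms of these graphs. By \ref{T1}, the class $\{M\mid\mathsf G(M)\in\C\}$ is closed under homomorphisms.

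A formula about $\mathsf G(M)$ translates into a formula about $M$, once colours have been chosen for its free variables. An atom becomes an atom of $\sigma$, an equality or a truth value. A quantifier $\exists x$ becomes a disjunction, over the colours $i$, of $\exists x$ followed by the translation in which $x$ has colour $i$. Universal quantifiers are treated dually. This translation preserves each of the fragments $\LL^m$, $\Sigma^m_d$ and $\EP^m$. So our class is defined by a sentence $\phi$ of $\LL^k$, and of $\Sigma^k_3$ in case (2). By \ref{T5}, $\phi$ is equivalent to a sentence of $\EP^n$.

For an $I$-graph $G$, let $\mathsf M(G)$ be the $\sigma$-structure on the vertices of $G$ in which $E_{ij}$ consists of the edges from colour $i$ to colour $j$. Then $\mathsf G(\mathsf M(G))$ is a copy of $G$ together with isolated vertices. Take $B$ from Lemma~\ref{l:target}. By \ref{T1} and \ref{T2} we have $\mathsf M(K_I)\models\phi$, and by \ref{T3} we have $\mathsf M(B)\not\models\phi$. Both structures are finite, and Duplicator's strategy in Lemma~\ref{l:target} shows that $\mathsf M(K_I)\to_{n-1}\mathsf M(B)$. By Fact~\ref{f:games}, no sentence of $\EP^{n-1}$ is equivalent to $\phi$ over finite structures.
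\end{proof}

\subsection{Consequences}
The next proposition collects cases in which no variables are lost. Its proof uses standard constructions and is given in the appendix. For existential sentences it is due to Feder and Vardi \cite{FV03}.

\begin{proposition}\label{p:easy}
Let $\phi\in\LL^k$ be a sentence preserved under homomorphisms between finite structures. Suppose that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $k\leq2$;
\item $\phi\in\Sigma^k_2$;
\item $\phi$ is positive.
\end{enumerate}
Then $\phi$ is equivalent over finite structures to a sentence of $\EP^k$.
\end{proposition}

Together with Theorem~\ref{t:main}, this locates the failure exactly.

\begin{corollary}
Over finite structures, the homomorphism preservation theorem holds for $\LL^k$ if, and only if, $k\leq2$. For $k\geq3$, it holds for $\Sigma^k_d$ if, and only if, $d\leq2$.
\end{corollary}

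The quadratic loss already occurs if we try to remove only the negations, or only the universal quantifiers.

\begin{corollary}
For $k\geq3$, the sentence $\phi_k$ is not equivalent over finite structures to any positive sentence, or to any existential sentence, with $\lceil k^2/4\rceil$ variables.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:easy}, such a sentence would have an equivalent in $\EP^{\lceil k^2/4\rceil}$ over finite structures.
\end{proof}

Finally, we state the result without reference to sentences.

\begin{corollary}\label{c:zigzag}
For every $k\geq3$ there are finite structures $A,B$ and a homomorphism $\mathbb P_kA\to B$ with the following property. There is no finite sequence of structures, finite or infinite, that leads from $A$ to $B$ and in which every step is a homomorphism or an $\LL^k$-equivalence.
\end{corollary}

\begin{proof}
Take the two structures in the proof of Theorem~\ref{t:main}. The truth of $\phi_k$ would propagate along any such sequence.
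\end{proof}

\begin{remark}
The preservation theorems in \cite{AR24} are proved by constructing sequences of this kind for other comonads. Corollary~\ref{c:zigzag} shows that no such argument can cover the pebbling comonad. There is no conflict with the first-order theorem of \cite{Ros25}, since our sentences iterate a rule an unbounded number of times.
\end{remark}

\section{A preservation result for bounded alternation}\label{s:upper}

Our second main result bounds the cost in variables in terms of the number of quantifier blocks.

\begin{theorem}\label{t:upper}
Let $d\geq2$. Every sentence of $\Sigma^k_d$ that is preserved under homomorphisms is equivalent, over all structures, to a sentence of $\EP^{(d-1)k}$.
\end{theorem}

For $d=3$ this gives $2k$ variables, and $\psi_k$ needs at least $2k-3$. The proof extends two structures by pieces that retract back onto them, following Rossman's saturation method \cite{Ros08} and its categorical form in \cite{AR24}. Here each piece is large enough to answer an entire block of quantifiers, so that pebbles are lost once per block.

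We use the existential positive game with an ordinal clock. Before each move Spoiler must lower the clock, and the game ends when he cannot. For $k$-assignments $\bar a,\bar b$ with the same domain and for $w\geq k$, write
\[
(X,\bar a)\to^\beta_w(Y,\bar b)
\]
if Duplicator wins with $w$ pebbles and initial clock $\beta$, starting from the position $\bar a\mapsto\bar b$. In particular, this position must be a partial homomorphism. We write $\rl^\beta_w$ if this holds in both directions. As usual, $\to^\beta_w$ holds exactly when every formula of $\EP^w$ of quantifier rank at most $\beta$ that is true of $\bar a$ is true of $\bar b$. Up to equivalence, these formulas form a set.

\subsection{Gluing products}
Given structures $X_0$ and $Y_0$, we define increasing chains $(X_t)_{t<\omega}$ and $(Y_t)_{t<\omega}$, with unions $X$ and $Y$.

Consider $k$-assignments $\bar a$ in $X$ and $\bar b$ in $Y_t$ that have the same domain and satisfy the same equalities. Let $P(t,\bar a,\bar b)$ be a new copy of $X\times Y_t$ in which each element $(a_i,b_i)$ is identified with $b_i$. The structure $Y_{t+1}$ is the union of $Y_t$ and all these copies. Its related tuples are those of $Y_t$ and those of the copies. Symmetrically, $X_{t+1}$ is obtained by gluing copies of $Y\times X_t$ to $X_t$.

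Although these clauses mention the unions $X$ and $Y$, they form an ordinary simultaneous inductive definition. Name each new element of $Y$ by a tuple $(t,\bar a,\bar b,u,v)$, with $u\in X$ and $v\in Y_t$, and similarly for $X$. Then every element and every related tuple is generated from finitely many others, and we take the least sets closed under the clauses.

The second projections of the copies give a retraction $Y_{t+1}\to Y_t$. Composing these, $Y$ retracts onto every $Y_t$. By projecting all copies at stage $t$ except one, say $P$, we also get a homomorphism $Y\to Y_t\cup P$ that fixes $Y_t\cup P$ pointwise. Here the related tuples of $Y_t\cup P$ are those of $Y_t$ and those of $P$. The same holds for $X$.

\begin{lemma}\label{l:blocks}
Let $e\geq1$, and suppose that $(X,\bar a)\rl^\beta_w(Y,\bar b)$, where either
\begin{enumerate}[label=(\roman*)]
\item $w=ek$, or
\item $e\geq2$, $w=(e-1)k$, and the assignments are empty.
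\end{enumerate}
Then $(X,\bar a)$ and $(Y,\bar b)$ satisfy the same formulas of $\Sigma^k_e$ of quantifier rank at most $\beta$.
\end{lemma}

\begin{proof}
We argue by induction on $e$. By symmetry, it suffices to transfer formulas from $X$ to $Y$. The map $\bar a\mapsto\bar b$ is a partial isomorphism. Choose $t$ such that $\bar b$ lies in $Y_t$, and put $P\coloneqq P(t,\bar a,\bar b)$.

Call a triple $(\gamma,\bar u,\bar v)$ \emph{good} if $\gamma\leq\beta$ and $(X,\bar u)\to^\gamma_w(Y_t,\bar v)$, where $\bar u$ and $\bar v$ are $k$-assignments. We then write $\bar p$ for the assignment in $P$ with entries $(u_i,v_i)$. Since $Y$ retracts onto $Y_t$, the triple $(\beta,\bar a,\bar b)$ is good, and its assignment $\bar p$ is $\bar b$.

We claim that for every good triple the map $\bar u\mapsto\bar p$ is a partial isomorphism from $X$ to $Y$, and that
\begin{equation}\label{e:claim}
(X,\bar u)\rl^\gamma_{(e-1)k}(Y,\bar p)\qquad\text{if }e\geq2.
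\end{equation}

In the game from $X$ to $Y$, Duplicator answers $u$ with the element $(u,v)$ of $P$, where $v$ is her answer in the game that witnesses goodness. All resulting positions are partial homomorphisms.

For the other direction it suffices to play from $Y_t\cup P$ to $X$, because $Y$ maps to $Y_t\cup P$ fixing $\bar p$. Duplicator answers an element of $P$ with its first coordinate. She answers an element of $Y_t\setminus P$ by simulating her strategy for $(Y,\bar b)\to^\beta_w(X,\bar a)$. In the simulated game the pebbles on $\bar b$ never move, and in both cases (i) and (ii) this leaves $(e-1)k$ pebbles to copy Spoiler's moves. The two ways of answering agree on $Y_t\cap P$, which consists of the entries of $\bar b$. Every related tuple lies within $Y_t$ or within $P$, so every position is a partial homomorphism. This applies to the initial position also when $e=1$. The claim follows.

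We now show, by induction on $\chi\in\Sigma^k_e$, that $X\models\chi(\bar u)$ implies $Y\models\chi(\bar p)$ whenever $(\gamma,\bar u,\bar v)$ is good and $\chi$ has rank at most $\gamma$.
\begin{itemize}
\item Let $\chi\in\Pi^k_{e-1}$. If $e=1$, use that $\bar u\mapsto\bar p$ is a partial isomorphism. If $e\geq2$, apply case (i) of the lemma for $e-1$ to \eqref{e:claim} and to the negation of $\chi$.
\item Conjunctions and disjunctions are immediate.
\item Let $\chi=\exists x_i\,\chi'$, where $\chi'$ has rank $\delta<\gamma$. Let Spoiler lower the clock to $\delta$ and move pebble $i$ to a witness in $X$. Duplicator's answer in $Y_t$ gives a good triple with clock $\delta$, to which the inductive hypothesis for $\chi'$ applies.
\end{itemize}
Taking the triple $(\beta,\bar a,\bar b)$ completes the proof.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
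Let $\phi\in\Sigma^k_d$ be preserved under homomorphisms. Let $\alpha$ be its quantifier rank, and put $w\coloneqq(d-1)k$. Suppose that $A\models\phi$ and $A\to^\alpha_wB$. We show that $B\models\phi$.

We have $A\rl^\alpha_wA\times B$: in one direction Duplicator pairs each element with her answer in $B$, and in the other she projects. Apply the gluing construction to $X_0\coloneqq A$ and $Y_0\coloneqq A\times B$. Since $X$ and $Y$ retract onto $X_0$ and $Y_0$, we get $X\rl^\alpha_wY$. Now $A\to X$, so $X\models\phi$. By case (ii) of Lemma~\ref{l:blocks}, $Y\models\phi$. Finally, $Y\to A\times B\to B$, so $B\models\phi$.

For a model $A$ of $\phi$, let $\tau_A$ be the conjunction of the sentences of $\EP^w$ of rank at most $\alpha$ that are true in $A$. We have shown that $\tau_A$ implies $\phi$. Up to equivalence the sentences $\tau_A$ form a set, and $\phi$ is equivalent to their disjunction.
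\end{proof}

\begin{remark}
Taking a transitive closure, or evaluating one stratum of a Datalog program, adds a single existential block. So every sentence of transitive closure logic or of stratified Datalog is equivalent to one in some $\Sigma^k_d$. By Theorem~\ref{t:upper}, if it is preserved under homomorphisms between arbitrary structures, then it has an existential positive equivalent with finitely many variables.
\end{remark}

\begin{remark}\label{r:open}
We leave open whether every sentence of $\LL^k$ that is preserved under homomorphisms is equivalent to a sentence of $\EP^n$ for \emph{some} $n$. Theorem~\ref{t:main} shows that any bound on $n$ in terms of $k$ is at least quadratic. Theorem~\ref{t:upper} shows that a counterexample over arbitrary structures must have unbounded alternation. Its proof builds infinite structures, so it does not apply to sentences that are only known to be preserved between finite structures.
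\end{remark}

\appendix

\section{Omitted proofs of preservation without loss}

\begin{proof}[Proof of Proposition~\ref{p:easy}]
Let $A$ and $B$ be finite, with $A\models\phi$ and $A\to_kB$. We must show that $B\models\phi$. In each case we find finite structures $X,Y$ such that $A\to X$, $Y\to B$, and $X\models\phi$ implies $Y\models\phi$. Call a set of at most $k$ pairs in $A\times B$ \emph{winning} if Duplicator wins the existential positive game from the position that it describes.

(i) Let $Z$ consist of the pairs $(a,b)$ such that $\{(a,b)\}$ is winning. Put a tuple in $R^Z$ if its entries form a winning set and its first coordinates form a tuple in $R^A$. The second projection is a homomorphism $Z\to B$. Let $X$ consist of two disjoint copies of $A$, and let $Y$ consist of two disjoint copies of $Z$. Every element of $X$ or $Y$ lies over an element of $A$. Call two distinct elements \emph{linked} if they are exactly the entries of some related tuple.

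In the full $k$-pebble game on $X$ and $Y$, Duplicator always answers over the same element of $A$ as Spoiler. If no other pebble is on the board, any such answer will do. Otherwise $k=2$, and she proceeds as follows.
\begin{itemize}
\item If Spoiler plays on the other pebbled element, she does the same.
\item If he plays an element linked to it, she answers in the copy that carries her other pebble. When she answers in $Y$, she chooses her element so that the two pebbled pairs form a winning set.
\item In the remaining case, she answers in the other copy.
\end{itemize}
Every position is a partial isomorphism, so $X$ and $Y$ are $\LL^k$-equivalent.

(ii) We use the extension axioms of random structures \cite{Fag76}. Let $X$ have universe $A\times\{1,\dots,N\}$, with first projection $\pi$. Put each tuple that $\pi$ maps into $R^A$ in $R^X$ independently with probability $1/2$. Consider the following two properties.
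\begin{itemize}
\item Some layer $A\times\{j\}$ is a copy of $A$.
\item For every set $U\subseteq X$ of fewer than $k$ elements and every $a\in A$, each atomic type of a new element over $U$ that is compatible with mapping this element to $a$ and $U$ to $A$ by $\pi$ is realised in $\pi^{-1}(a)\setminus U$.
\end{itemize}
These amount to $O(N^{k-1})$ requirements, each of which fails with probability at most $c^{N-k}$ for a constant $c<1$. So for large $N$ we can fix an $X$ with both properties. Put $Y\coloneqq X\times B$.

Consider the partial isomorphisms $\bar v\mapsto\bar u$ from $Y$ to $X$, given by $k$-assignments, that commute with the projections to $A$. By the second property, any move of Spoiler in $Y$ can be answered within this family. So $\Sigma^k_1$ formulas transfer from $\bar v$ to $\bar u$, and $\Pi^k_1$ formulas transfer from $\bar u$ to $\bar v$.

Now consider the positions $u_i\mapsto(u_i,b_i)$ from $X$ to $Y$ such that the pairs $(\pi(u_i),b_i)$ form a winning set. Their inverses belong to the previous family, so they preserve $\Pi^k_1$ formulas. Any move of Spoiler in $X$ can be answered by another such position. By induction on formulas, they preserve $\Sigma^k_2$ formulas. The empty position is among them, so $X\models\phi$ implies $Y\models\phi$.

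(iii) Let $X$ be $A$ together with $k$ new isolated elements, and put $Y\coloneqq B$. In the positive game, Duplicator answers moves in $A$ by her existential positive strategy. She answers a move in $B$ with a new element that carries no other pebble. She answers a move on a new element arbitrarily, unless that element already carries a pebble, in which case she repeats the matching element of $B$. Every position is a partial homomorphism, and Fact~\ref{f:games} applies.
\end{proof}

\end{document}
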